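\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\State}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of Last-Iterate Convergence\\ in Monotone Mean Field Games}
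\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Isobe, Abe and Ariu states that the proximal-point (PP)
method with KL regularization approaches the equilibrium set of every weakly
monotone finite Mean-Field Game (MFG). Their argument invokes the \L{}ojasiewicz
inequality, and we show by example that the bound they draw from it can fail.
We give a short, self-contained proof of the full theorem whose only tools are
compactness and the inequalities of Jensen and Pinsker. The idea is to view each
iterate as a lottery over deterministic policies. One application of Jensen's
inequality bounds the weight of the profitable ones by the size of the step.
A boundary argument in the style of Orabona then shows that every cluster point
is an equilibrium. The proof needs neither Lipschitz rewards nor a reachability
assumption, and it also shows that the mean field converges to a single limit.
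\end{abstract}

\section{Introduction}\label{sec:intro}

Mean Field Games (MFGs), due to \citet{LL07} and \citet{HMC06}, describe a
continuum of identical players who interact through the distribution of their
states. The usual structural hypothesis for computing their equilibria is
monotonicity, which expresses an aversion to crowds. When the monotonicity is
not strict, there may be many equilibria and learning dynamics may cycle.
Averaging over time is the classical remedy. It is more delicate to obtain
\emph{last-iterate convergence (LIC)}, in which the current policy itself
approaches equilibrium.

\citet[Theorem~3.1]{IAA25} state LIC under weak monotonicity for a
Proximal Point (PP) method with Kullback--Leibler (KL) divergence. They first
derive a descent inequality from the Bellman optimality equation, a
performance-difference lemma and the existence of an equilibrium. They then
apply the \L{}ojasiewicz inequality of real analytic geometry. This last step
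controls the distance to the set of \emph{best responses} to an equilibrium
mean field, which can be much larger than the set of equilibria
(Remark~\ref{rmk:loj}). We know of no other proof of the theorem.

The obstacle is the boundary of the policy space. A KL step may be tiny because
no deviation is profitable, or because the profitable deviations have tiny
probability. \citet{Orabona26} overcame the same obstacle for optimistic
multiplicative weights on a product of two simplices, by a study of the active
and inactive coordinates of a cluster point. We follow his strategy, but replace
that study with one inequality about deterministic policies. This inequality
also takes care of the state dynamics.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Contributions}
\begin{enumerate}
\item We give an elementary proof of LIC for the PP method in weakly monotone
MFGs (Theorem~\ref{thm:main}). It quotes no result about games or Markov
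decision processes, not even the existence of an equilibrium.
\item The same proof works for merely continuous rewards, and it gives
convergence of the law of a player's trajectory to that of one equilibrium.
\end{enumerate}}}
\medskip

The setting is fixed in \S\ref{sec:prelim}. The theorem is deduced from three
short lemmas in \S\ref{sec:pp}, and these are proved in
Appendix~\ref{app:lemmas}. We discuss the scope of the result in
\S\ref{sec:limit} and earlier work in \S\ref{sec:related}.

\section{Problem setting and preliminary facts}\label{sec:prelim}

\paragraph{Notation:}
We write $[H]=\{1,\dots,H\}$, $\Delta(X)$ for the probability vectors on a
finite set $X$, and $\|\cdot\|$ for the $\ell^1$ norm. The divergence
$\KL(p,q)=\sum_{x:\,p(x)>0}p(x)\log(p(x)/q(x))$ takes values in $[0,\infty]$.
Pinsker's inequality states that $\|p-q\|^2\le2\KL(p,q)$.

\subsection{Mean-field games}

An MFG consists of finite sets $\State$ of states and $\A$ of actions, a
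horizon $H$, kernels $P_h\colon\State\times\A\to\Delta(\State)$, rewards
$r_h\colon\State\times\A\times\Delta(\State)\to[0,1]$ for $h\in[H]$, and an
initial law $\mu_1\in\Delta(\State)$. Policies form the compact set
$\Pi=(\Delta(\A)^\State)^H$. The mean field $m[\pi]$ and the occupancy measure
$\rho^\pi$ of $\pi\in\Pi$ are given by $m[\pi]_1=\mu_1$ and
\begin{equation}\label{eq:forward}
\rho^\pi_h(s,a)=m[\pi]_h(s)\,\pi_h(a\mid s),\qquad
m[\pi]_{h+1}(s')=\sum_{s,a}\rho_h^\pi(s,a)P_h(s'\mid s,a).
\end{equation}
Against $\mu\in\Delta(\State)^H$, the policy $\pi$ earns
$J(\mu,\pi)=\sum_{h,s,a}\rho^\pi_h(s,a)\,r_h(s,a,\mu_h)\in[0,H]$.

\begin{definition}
The set $\Pi^\star$ of \emph{equilibrium policies} consists of those
$\pi^\star\in\Pi$ that maximize $J(m[\pi^\star],\cdot)$ over $\Pi$. We put
$\dist(\sigma,\Pi^\star)=\inf_{\pi^\star\in\Pi^\star}
\sum_{h,s}\|\sigma_h(s)-\pi^\star_h(s)\|$.
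\end{definition}

\begin{assumption}[Weak monotonicity]\label{ass:mono}
For all $\pi,\sigma\in\Pi$,
\[
\sum_{h,s,a}\bigl(r_h(s,a,m[\pi]_h)-r_h(s,a,m[\sigma]_h)\bigr)
\bigl(\rho^\pi_h(s,a)-\rho^\sigma_h(s,a)\bigr)\le0 .
\]
\end{assumption}

\begin{assumption}[Continuity]\label{ass:cont}
Each function $r_h(s,a,\cdot)$ is continuous.
\end{assumption}

Fix $\lambda>0$. We measure the gain from deviating to $\pi$, when the
population plays $\sigma$, by
\[
G(\sigma,\pi)\coloneqq
\frac{J(m[\sigma],\pi)-J(m[\sigma],\sigma)}{\lambda}\le\frac H\lambda .
\]
Thus $\sigma\in\Pi^\star$ exactly when $G(\sigma,\cdot)\le0$. Expanding the
product shows that Assumption~\ref{ass:mono} reads
\begin{equation}\label{eq:mono}
G(\sigma,\pi)+G(\pi,\sigma)\ge0 .
\end{equation}

\subsection{Trajectories and deterministic policies}

Let $\Omega$ be the set of trajectories $\omega=(s_1,a_1,\dots,s_H,a_H)$ for
which $q(\omega)\coloneqq\mu_1(s_1)\prod_{h<H}P_h(s_{h+1}\mid s_h,a_h)$ is
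positive. A policy $\pi$ induces the law
$p_\pi(\omega)=q(\omega)\prod_h\pi_h(a_h\mid s_h)$ on $\Omega$, with
expectation $\E_\pi$. The marginals of $p_\pi$ are the $\rho_h^\pi$. Hence
$G(\sigma,\pi)$ is a linear function of $p_\pi$ and, under
Assumption~\ref{ass:cont}, a continuous function of $p_\sigma$. Since $q$
cancels in $p_\pi/p_\sigma$, the divergence used by the PP method is an
ordinary KL divergence:
\begin{equation}\label{eq:D}
D(\pi,\sigma)\coloneqq
\sum_{h}\E_{s\sim m[\pi]_h}\bigl[\KL(\pi_h(s),\sigma_h(s))\bigr]
=\KL(p_\pi,p_\sigma).
\end{equation}

The letter $d$ always denotes one of the finitely many deterministic policies,
which plays the action $d_h(s)$ at $(h,s)$. A player using $\pi$ may draw an
action for every pair $(h,s)$ independently before play starts. This selects
$d$ with probability $w_\pi(d)=\prod_{h,s}\pi_h(d_h(s)\mid s)$. A trajectory
meets each pair $(h,s)$ at most once, so
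\begin{equation}\label{eq:mix}
p_\pi=\sum_dw_\pi(d)\,p_d,\qquad\text{and hence}\qquad
G(\sigma,\pi)=\sum_dw_\pi(d)\,G(\sigma,d).
\end{equation}

\section{Proximal point method for MFG}\label{sec:pp}

Starting from $\sigma^0\in\Pi$, the PP method of \citet{IAA25} chooses, for
$k\ge1$,
\begin{equation}\label{eq:pp}
\sigma^{k}\in\argmax_{\pi\in\Pi}
\bigl\{J(\mu^{k},\pi)-\lambda D(\pi,\sigma^{k-1})\bigr\},
\qquad\mu^{k}=m[\sigma^{k}].
\end{equation}
This implicit equation is solvable (Remark~\ref{rmk:exist}). If there are
several solutions, any of them may be chosen. We abbreviate
\[
p^k=p_{\sigma^k},\qquad w_k=w_{\sigma^k},\qquad
\eps_k=D(\sigma^k,\sigma^{k-1}).
\]

\subsection{Last-iterate convergence result}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:mono} and~\ref{ass:cont} hold, that
$\lambda>0$, and that
$\sigma^0_{\min}\coloneqq\min_{h,s,a}\sigma^0_h(a\mid s)>0$. Then every sequence
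satisfying \eqref{eq:pp} has
\[
\lim_{k\to\infty}\dist(\sigma^k,\Pi^\star)=0 .
\]
Moreover, every cluster point $\bar\pi$ of $(\sigma^k)$ lies in $\Pi^\star$,
and $D(\bar\pi,\sigma^k)$ decreases to $0$. In particular,
$p^k\to p_{\bar\pi}$ and $\mu^k\to m[\bar\pi]$.
\end{theorem}

The first conclusion is Theorem~3.1 of \citet{IAA25}, without its hypotheses
of Lipschitz continuity and reachability. The following lemmas hold under the
hypotheses of Theorem~\ref{thm:main}. The first two are the usual facts about
a proximal method.

\begin{lemma}\label{lem:step}
Each $p^k$ is positive on $\Omega$. For all $k\ge1$ and $\pi\in\Pi$,
\begin{equation}\label{eq:three}
D(\pi,\sigma^{k-1})-D(\pi,\sigma^k)=\eps_k+G(\sigma^k,\pi).
\end{equation}
Consequently, by \eqref{eq:mono},
\begin{equation}\label{eq:fejer}
D(\pi,\sigma^k)+\eps_k\le D(\pi,\sigma^{k-1})+G(\pi,\sigma^k).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:sum}
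$\sum_{k\ge1}\eps_k\le H\log(1/\sigma^0_{\min})$.
\end{lemma}

The third is the key point: a small step leaves little weight on profitable
policies. Let $\phi(t)=e^{-t}+t-1$. This function is convex, nonnegative, and
strictly increasing on $[0,\infty)$.

\begin{lemma}\label{lem:mass}
Let $k\ge1$ and $\delta>0$. If $B$ is a set of deterministic policies with
$G(\sigma^k,d)\ge\delta$ for all $d\in B$, then $w_k(B)\le\eps_k/\phi(\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar\pi$ be a cluster point of $(\sigma^k)$. Along a subsequence,
$p^k\to p_{\bar\pi}$ and hence $D(\bar\pi,\sigma^k)\to0$. Suppose that
$\bar\pi\notin\Pi^\star$. By \eqref{eq:mix}, the finite set
\[
B=\{d: G(\bar\pi,d)>0\}
\]
is nonempty. By continuity, there are $\delta,\eta>0$ such that
$G(\sigma^k,d)\ge\delta$ for all $d\in B$ whenever
$\|p^k-p_{\bar\pi}\|\le\eta$. Call such an index $k\ge1$ \emph{close}.

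Put $C=1+H/(\lambda\phi(\delta))$. If $k$ is close, then \eqref{eq:mix} and
Lemma~\ref{lem:mass} give
\[
G(\bar\pi,\sigma^k)=\sum_dw_k(d)\,G(\bar\pi,d)
\le\frac H\lambda\,w_k(B)\le C\eps_k .
\]
By \eqref{eq:fejer}, the quantity
\[
L_k\coloneqq D(\bar\pi,\sigma^k)+C\sum_{j>k}\eps_j
\]
therefore satisfies $L_k\le L_{k-1}$ for every close $k$. On the other hand,
Pinsker's inequality gives, for every $k\ge1$,
\[
\|p^k-p_{\bar\pi}\|\le\sqrt{2\eps_k}+\sqrt{2D(\bar\pi,\sigma^{k-1})}
\le2\sqrt{L_{k-1}} .
\]
So if $L_{k-1}\le\eta^2/4$, then $k$ is close and $L_k\le\eta^2/4$. By
Lemma~\ref{lem:sum}, $L_k\to0$ along our subsequence. Hence all large $k$ are
close. For any $d\in B$, \eqref{eq:three} now says that the finite nonnegative
number $D(d,\sigma^k)$ drops by at least $\delta$ at every large $k$. This is
impossible.

Thus every cluster point lies in $\Pi^\star$, and compactness of $\Pi$ gives
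$\dist(\sigma^k,\Pi^\star)\to0$. Finally, $G(\bar\pi,\cdot)\le0$, so
$D(\bar\pi,\sigma^k)$ is nonincreasing by \eqref{eq:fejer}. It tends to $0$
along a subsequence, hence along the whole sequence. Pinsker's inequality gives
$p^k\to p_{\bar\pi}$, and taking marginals gives $\mu^k\to m[\bar\pi]$.
\end{proof}

\subsection{Why the descent inequality is not enough}

Taking $\pi=\pi^\star\in\Pi^\star$ in \eqref{eq:fejer} shows at once that
$\eps_k\to0$ and $G(\pi^\star,\sigma^k)\to0$. These two facts do not by
themselves identify the cluster points.

\begin{example}[Rock--paper--scissors]\label{ex:rps}
Let $\State=\A=\mathbb Z/3\mathbb Z$ and $H=2$, let $\mu_1$ be uniform, and let
the next state equal the action played. Set $r_1=0$ and
\[
r_2(s,a,\mu)=\tfrac12\bigl(1+\mu(s-1)-\mu(s+1)\bigr).
\]
Every state is reachable, the reward is Lipschitz, and
Assumption~\ref{ass:mono} holds with equality. Since $J(m[\pi],\pi)=1/2$ for
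every $\pi$, a policy $\pi$ is an equilibrium exactly when
$r_2(\cdot,\cdot,m[\pi]_2)\le1/2$, that is, when $m[\pi]_2$ is uniform. For such
a policy $\pi^\star$, the function $J(m[\pi^\star],\cdot)$ is constant. The
policy that always plays $0$ is therefore a best response to $m[\pi^\star]$. It
is also a fixed point of \eqref{eq:pp}. Yet it lies at positive distance from
$\Pi^\star$.
\end{example}

\begin{remark}[The \L{}ojasiewicz step]\label{rmk:loj}
The proof in \citet[\S3.1]{IAA25} asserts that, for some $c,\alpha>0$ and all
$\pi\in\Pi$,
\[
J(m[\pi^\star],\pi^\star)-J(m[\pi^\star],\pi)\ge c\,\dist(\pi,\Pi^\star)^\alpha .
\]
In Example~\ref{ex:rps} the left side vanishes identically and the right side
does not. The \L{}ojasiewicz inequality bounds the distance to the zero set of
the left side, and here that set is all of $\Pi$. In our proof, boundary fixed
points of this kind are excluded by Lemma~\ref{lem:mass}.
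\end{remark}

\section{Limitations}\label{sec:limit}

Like the original statement, Theorem~\ref{thm:main} is asymptotic, concerns
exact PP steps, and assumes that the kernels do not depend on the mean field.
It implies $\sigma^k_h(s)\to\bar\pi_h(s)$ wherever $m[\bar\pi]_h(s)>0$. At the
other states we claim only convergence to the set $\Pi^\star$. We do not treat
the separate result of \citet{IAA25} on mirror descent for a fixed regularized
game, or their approximate algorithm $\mathtt{APP}$.

\section{Related works}\label{sec:related}

\paragraph{Learning in monotone MFGs:}
\citet{Perrin20} analyze fictitious play, which averages over time.
\citet{Perolat22} prove LIC for continuous-time mirror descent under strict
monotonicity. More recently, \citet{ABS26} obtained a last-iterate rate under
weak monotonicity for an anchored Euclidean method on occupancy measures, and
\citet{BEVZ26} obtained ergodic bounds for a primal--dual KL mirror-prox method.
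These results concern algorithms other than \eqref{eq:pp}.

\paragraph{Bregman methods at the boundary:}
The classical convergence theorems for interior Bregman methods in variational
inequalities assume paramonotonicity \citep{CIZ98,SS00}. That condition forces
the rewards to agree whenever Assumption~\ref{ass:mono} holds with equality, so
it fails in Example~\ref{ex:rps}. Spurious fixed points on the boundary are
studied by \citet{CLS24}.

The closest argument to ours is that of \citet[\S6]{Orabona26}, for optimistic
multiplicative weights in smooth convex--concave problems. The plan of bounding
the mass of the profitable strategies by the step divergence near a cluster
point, and playing this off against their growth, appears there. So does the
function $\phi$, in the variable $e^t$. His proof first shows that the payoffs
are constant on the support of the cluster point. It then projects onto a face
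of the feasible set, estimates the error using the Lipschitz constant, and
bounds the deleted mass through the explicit update. Here the first three steps
disappear, because we apply monotonicity at the cluster point itself. The
fourth becomes Jensen's inequality. His proof must also handle the optimistic
step, which we do not have, whereas ours must handle states whose mass tends
to zero. Mixing over deterministic policies does this without any control of
the policy at those states.

\paragraph{Standard ingredients:}
The decomposition \eqref{eq:mix} goes back to \citet{Kuhn53}. The identity
\eqref{eq:three} is a form of the three-point identity of \citet{CT93}, and we
derive it from the soft Bellman recursion \citep[see][]{GSP19}. The averaged
policy in the proof of Lemma~\ref{lem:sum} is that of \citet{DS66}. Pairing
monotonicity with an average of the iterates is familiar from ergodic analyses
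such as \citet{Nemirovski04}. All of these are proved here in the form we use.

\section{Conclusion}

LIC of the PP method in weakly monotone MFGs follows from the three-point
identity, summability of the steps, and one application of Jensen's inequality.
The finiteness of the set of deterministic policies takes the place of real
analytic geometry. It would be interesting to know how accurately each step
must be solved for the argument to survive.

\appendix

\section{Proofs of the lemmas for Theorem~\ref{thm:main}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We have $p^0>0$ on $\Omega$. Assume that $p^{k-1}>0$ on $\Omega$. Starting from
$V_{H+1}=0$, define backward in $h$
\begin{align*}
Q_h(s,a)&=\lambda^{-1}r_h(s,a,\mu^k_h)+\sum_{s'}P_h(s'\mid s,a)V_{h+1}(s'),\\
V_h(s)&=\log\sum_a\sigma^{k-1}_h(a\mid s)\,e^{Q_h(s,a)} .
\end{align*}
Then $\hat\sigma_h(a\mid s)\coloneqq\sigma^{k-1}_h(a\mid s)\,
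e^{Q_h(s,a)-V_h(s)}$ is a policy, and $p_{\hat\sigma}>0$ on $\Omega$. For every
$\pi$, the terms in $V$ telescope in expectation and give
\begin{equation}\label{eq:gibbs}
D(\pi,\sigma^{k-1})-D(\pi,\hat\sigma)
=\E_\pi\sum_h\bigl(Q_h(s_h,a_h)-V_h(s_h)\bigr)
=\lambda^{-1}J(\mu^k,\pi)-\E_{s\sim\mu_1}V_1(s).
\end{equation}
So the objective in \eqref{eq:pp} equals a constant minus
$\lambda D(\pi,\hat\sigma)$, and its maximizers are the policies with law
$p_{\hat\sigma}$. Hence $p^k=p_{\hat\sigma}>0$, and we may replace $\hat\sigma$
by $\sigma^k$ in \eqref{eq:gibbs}. Subtracting the case $\pi=\sigma^k$ yields
\eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Fix $N$ and let $\rho=\frac1N\sum_{k=1}^N\rho^{\sigma^k}$. Choose $\pi_h(s)$
proportional to $\rho_h(s,\cdot)$, and arbitrary where this vector is zero.
Induction on $h$ in \eqref{eq:forward} gives $\rho^\pi=\rho$. Since
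$J(m[\pi],\cdot)$ is linear in the occupancy measure,
$\sum_{k=1}^NG(\pi,\sigma^k)=0$. Summing \eqref{eq:fejer} therefore gives
$\sum_{k=1}^N\eps_k\le D(\pi,\sigma^0)\le H\log(1/\sigma^0_{\min})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $Z=\log(p^k/p^{k-1})$ on $\Omega$. Then $\E_{\sigma^k}e^{-Z}=1$ and
$\E_{\sigma^k}Z=\eps_k$. For $d\in B$, \eqref{eq:three} gives
$\E_dZ=\eps_k+G(\sigma^k,d)\ge\delta$. By \eqref{eq:mix} and Jensen's
inequality,
\[
\eps_k=\E_{\sigma^k}\phi(Z)=\sum_dw_k(d)\,\E_d\phi(Z)
\ge\sum_{d\in B}w_k(d)\,\phi(\E_dZ)\ge\phi(\delta)\,w_k(B).\qedhere
\]
\end{proof}

\begin{remark}[Solvability of the update]\label{rmk:exist}
The proof above applies to any solution of \eqref{eq:pp}. To see that one
exists, construct $\hat\sigma$ as in the proof of Lemma~\ref{lem:step}, with an
arbitrary $\mu\in\Delta(\State)^H$ in place of $\mu^k$. The map
$\mu\mapsto m[\hat\sigma]$ is a continuous self-map of a compact convex set, so
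it has a fixed point by Brouwer's theorem. At that point $\hat\sigma$ solves
\eqref{eq:pp}, by \eqref{eq:gibbs}.
\end{remark}

\end{document}
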